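# A short proof of the stability of the Lamb dipole without sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Choi, Jeong and Qin recently proved that the Lamb dipole is orbitally stable for the Euler equations in the half-plane under sign-changing perturbations. We give a short proof, based on one almost monotone functional. It also gives more: for bounded vorticity, smallness of the perturbation in $L^1$ alone implies orbital stability in $L^1$, with no assumption on moments, impulse or energy.

## 1. Introduction

Let $\Pi=\{x\in\mathbb R^2:x_2>0\}$ and $\bar y=(y_1,-y_2)$. Integrals and norms are over $\Pi$ unless stated otherwise. Put

$$G(x,y)=\frac1{2\pi}\log\frac{|x-\bar y|}{|x-y|},\qquad \psi_f(x)=\int G(x,y)f(y)\,dy,\qquad u_f=(\partial_2\psi_f,-\partial_1\psi_f).$$

For $\omega_0\in L^1\cap L^\infty$, let $\omega(t)$ be the unique Yudovich solution of the Euler equation $\partial_t\omega+u_\omega\cdot\nabla\omega=0$.

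Let $B=\{x\in\Pi:|x|<1\}$, and let $c$ be the first positive zero of the Bessel function $J_1$. The Lamb dipole

$$\omega_L(x)=-\frac{2c}{J_0(c)}\,\frac{x_2J_1(c|x|)}{|x|}\,\mathbf 1_B(x)$$

gives the travelling wave solution $\omega_L(x-te_1)$.

### Previous results

Burton [6] characterized $\omega_L$ as an energy maximizer. Abe and Choi [1] proved its orbital stability among nonnegative vorticities. Abe, Choi and Jeong [2] removed the finite mass assumption, Li, Song and Zhou [9] made the stability quantitative, and Abe, Jeong and Yao [4] treated several dipoles. All these nonlinear results assume $\omega_0\ge0$, so that the conserved impulse $\int x_2\omega$ controls $\int x_2|\omega|$.

The sign condition was removed by Abe, Choi, Jeong and Qin. To my knowledge, theirs is the only previous proof of the following theorem.

**Theorem A** ([3, Theorem 1.1]). *Let $A,\varepsilon>0$. There are $\Lambda=\Lambda(A)>1$ and $\delta=\delta(A,\varepsilon)>0$ with the following property. Suppose that $\omega_0\in L^1\cap L^\infty$ satisfies $\|\omega_0\|_\infty\le A$ and*

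$$\|\omega_0-\omega_L\|_2+\|x_2(\omega_0-\omega_L)\|_1<\delta,\qquad \int_{|x|>1}|x||\omega_0|<\delta .$$

*Then there is a Lipschitz function $p$ with $|p(t)-t|\le\varepsilon^{1/2}(1+|t|)$ such that $w(t,x)=\omega(t,x+p(t)e_1)$ satisfies*

$$\|w(t)-\omega_L\|_1+\|w(t)-\omega_L\|_2+\int_{|x_1|\le\Lambda/\varepsilon}x_2|w(t)-\omega_L|<\varepsilon\qquad\text{for all }t\in\mathbb R.$$

### What is new

We prove the following stronger statement.

**Theorem B.** *Let $A,\varepsilon>0$. There is $\delta>0$ with the following property. If $\|\omega_0\|_\infty\le A$ and $\|\omega_0-\omega_L\|_1\le\delta$, then there is $p\in C^1(\mathbb R)$ such that $w(t,x)=\omega(t,x+p(t)e_1)$ satisfies*

$$|p(0)|\le\varepsilon,\qquad|\dot p(t)-1|\le\varepsilon,\qquad \|w(t)-\omega_L\|_1\le\varepsilon\qquad\text{for all }t\in\mathbb R. \tag{1.1}$$

*Moreover, for all $L>0$ and $t\in\mathbb R$,*

$$\int_{|x_1|\le L}x_2|w(t)-\omega_L|\le (L+3)\varepsilon+2\int_{|x|>1}|x||\omega_0| . \tag{1.2}$$

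Thus the moment condition in Theorem A is needed only for the weighted part of the conclusion.

*Proof of Theorem A from Theorem B.* Fix any $\Lambda>1$ and let $L=\Lambda/\varepsilon$. Choose $0<\varepsilon_1\le\varepsilon^{1/2}$ with

$$(L+4)\varepsilon_1+\big((A+\|\omega_L\|_\infty)\varepsilon_1\big)^{1/2}<\varepsilon/2 .$$

Let $\delta_1$ be given by Theorem B for $\varepsilon_1$, and put $\delta=\min(\delta_1/3,\varepsilon/4)$. The hypotheses of Theorem A give $\|\omega_0-\omega_L\|_1\le|B|^{1/2}\delta+\delta\le\delta_1$. Now use (1.1), (1.2) and $\|f\|_2^2\le\|f\|_1\|f\|_\infty$. ∎

### The method

The proof in [3] closes five coupled bootstrap hypotheses. It bounds the heights of "local" and "far" particles through several decompositions of the half-plane. It then estimates the exchanges of impulse and of energy separately, and applies the concentration-compactness theorem of [1].

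Here there is one bootstrap hypothesis, closeness in $L^1$. The argument has three steps.

1. Away from the dipole, $x_2+x_1$ decreases and $x_2-x_1$ increases along trajectories in the moving frame. This is all we need to know about trajectories.
2. We localize "energy minus impulse" at distance $D$, in such a way that the error in its time derivative is a commutator. If the dipole sheds mass $m$, this functional decreases by at most $C(D\delta+D^{-1}+m^2)$, uniformly in time.
3. The shed vorticity occupies a small area, so $m^2$ is much smaller than the shed enstrophy. The term $m^2$ can therefore be absorbed. Weak compactness on a fixed triangle finishes the proof.

Besides Yudovich theory and explicit formulas for $\omega_L$, the only input is the sharp energy inequality for nonnegative functions. It is also an input in [3]. The appendix derives it from two classical isoperimetric inequalities.

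Several ideas come from [3, 4]: applying the energy inequality to a part of the solution, cutting at distance of order $\delta^{-1/2}$, integrating interactions along trajectories, and bounding lost mass by lost enstrophy. Almost monotone localized conservation laws are familiar from soliton theory [11]. Symmetrizing the Biot–Savart kernel against a cutoff is standard in vorticity confinement [8]. Fixing a translation by the phase of a Fourier mode is a known device [5].

## 2. Preliminaries

Throughout, $C$ denotes constants that depend only on $A$.

By Yudovich theory, applied to the odd extension (see [10, Chapter 8]), $\omega\in C(\mathbb R;L^1)$ and $u_\omega$ is bounded and continuous. Its flow $X_t$ consists of area-preserving homeomorphisms of $\Pi$, and $\omega(t)\circ X_t=\omega_0$.

We have $|x-\bar y|\le|x-y|+2\min(x_2,y_2)$ and $|\nabla_xG|=y_2/(\pi|x-y||x-\bar y|)$. Hence

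$$0\le G(x,y)\le\frac{\min(x_2,y_2)}{|x-y|},\qquad |\nabla_xG(x,y)|\le\min\Big(\frac1{|x-y|},\frac{y_2}{|x-y|^2}\Big). \tag{2.1}$$

Splitting the integral below at $|x-y|=(\|f\|_1/\|f\|_\infty)^{1/2}$ gives

$$\frac{|\psi_f(x)|}{x_2}+|u_f(x)|\le2\int\frac{|f(y)|}{|x-y|}\,dy\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}. \tag{2.2}$$

Write

$$E(f)=\tfrac12\int f\psi_f,\qquad \mu(f)=\int x_2f,\qquad H(f)=E(f)-\mu(f).$$

The function $\omega_L$ is Lipschitz, even in $x_1$, and positive on $B$. Outside $B$, its stream function is $\psi_L=x_2/|x|^2$ and its velocity satisfies $|u_L|=|x|^{-2}$. Also

$$E(\omega_L)=\mu(\omega_L)=\pi,\qquad \kappa:=\|\omega_L\|_2=c\sqrt\pi .$$

These classical formulas are recorded in [2, §1.1].

**Lemma 1** (sharp energy inequality; [6], [4, Theorem 2.7]). *Let $f\ge0$ be nonzero and bounded, with bounded support. Then*

$$E(f)\le\kappa^{-1}\|f\|_2\,\mu(f).$$

*Equality holds only if $f(x)=\lambda\,\omega_L((x-qe_1)/r)$ for some $\lambda,r>0$ and $q\in\mathbb R$.*

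## 3. The moving frame

Assume that $\|\omega_0\|_\infty\le A$ and $\|\omega_0-\omega_L\|_1\le\delta$, where $0<\delta\le\eta$. Here $\eta=\eta(A)<1$ is a small number that we will decrease finitely many times. The constants $C$ do not depend on it.

Put

$$Z(t)=\int\omega(t,x)e^{ix_1}dx,\qquad Z_L=\int\omega_Le^{ix_1}=\int\omega_L\cos x_1>0 .$$

Changing variables by the flow shows that $Z\in C^1$ and $\dot Z=i\int (u_\omega)_1\,\omega\, e^{ix_1}$. Also $|Z(0)-Z_L|\le\delta$.

As long as $Z\ne0$, let $p(t)$ be the continuous argument of $Z(t)$ with $|p(0)|\le C\delta\le1$. Define

$$w(t,x)=\omega(t,x+p(t)e_1),\qquad u=u_w,\qquad d(t)=\|w(t)-\omega_L\|_1 .$$

Then $d$ is continuous and $d(0)\le C\delta$. Since $\int we^{ix_1}=|Z|$ and $\dot p=\operatorname{Im}(\dot Z/Z)$,

$$\int w\sin x_1=0,\qquad |Z|=\int w\cos x_1\ge Z_L-d,\qquad \dot p=\frac{\int u_1w\cos x_1}{\int w\cos x_1}. \tag{3.1}$$

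In Sections 3 and 4 we fix $T\ge0$ and make the bootstrap hypothesis

$$Z\neq0\quad\text{and}\quad d\le\eta\qquad\text{on }[0,T]. \tag{$*$}$$

For the travelling wave itself $p(t)=t$, so the quotient in (3.1) equals $1$ when $w=\omega_L$. By (2.2),

$$\|u-u_L\|_\infty+|\dot p-1|\le Cd^{1/2}. \tag{3.2}$$

In the moving frame, the particle with label $a\in\Pi$ is at $\Phi_t(a)=X_t(a)-p(t)e_1$. It moves with velocity $v=u-\dot pe_1$. Let

$$N(x)=|x_1|+x_2,\qquad K=\{x\in\Pi:N(x)\le3\}.$$

Particles with labels in $B$ start in the triangle $K$, because $\sqrt2+|p(0)|\le3$.

**Lemma 2.** *Every trajectory $x(t)=\Phi_t(a)$ has the following properties on $[0,T]$.*

*(a) The function $\max(3,x_2+x_1)$ is nonincreasing.*

*(b) The function $\max(3,N(x))$ is first nonincreasing and then nondecreasing, where either phase may be absent. If $a\in B$, it is nondecreasing throughout.*

*(c) For every $D\ge3$, $\displaystyle\int_0^T\mathbf 1_{\{N(x(t))>D\}}N(x(t))^{-2}\,dt\le 4/D$.*

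*Proof.* Outside $K$ we have $|x|^2\ge9/2$. So (3.2) gives $|v+e_1|\le\frac29+C\eta^{1/2}\le\frac14$ there, and therefore

$$v_2+v_1\le-\tfrac12,\qquad v_2-v_1\ge\tfrac12\qquad\text{outside }K.$$

Hence $n_+=\max(3,x_2+x_1)$ is nonincreasing and $n_-=\max(3,x_2-x_1)$ is nondecreasing. Each changes at rate at least $1/2$ while it exceeds $3$.

The function $\max(3,N)=\max(n_+,n_-)$ equals $n_+$ up to some time and $n_-$ afterwards. If $a\in B$, then $n_+\equiv3$. This proves (a) and (b). Each of the two phases contributes at most $2\int_D^\infty s^{-2}ds$ to the integral in (c). ∎

We split $w=W+g$, where both parts are carried by the flow of the full solution:

$$W(t)\circ\Phi_t=\omega_L,\qquad g(t)\circ\Phi_t=\omega_0-\omega_L .$$

Then $W(t)\ge0$ is a rearrangement of $\omega_L$, both parts are bounded by $C$, and

$$\|g(t)\|_1\le\delta,\qquad\|W(t)-\omega_L\|_1\le2\eta . \tag{3.3}$$

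Let

$$m=\int_{\Pi\setminus K}W(T),\qquad M=m+\delta .$$

By Lemma 2(b), a particle with label in $B$ that leaves $K$ never returns. Consequently

$$\int_{\{a\,:\ \Phi_t(a)\notin K\text{ for some }t\in[0,T]\}}|\omega_0(a)|\,da\le M. \tag{3.4}$$

## 4. An almost monotone functional

For $D\ge6$, let $\varphi=\min\big(1,(N/D-1)_+\big)$. This function vanishes for $N\le D$, equals $1$ for $N\ge2D$, and has Lipschitz constant $\sqrt2/D$. Define

$$\mathcal H(t)=\frac12\iint\big(1-\varphi(x)\varphi(y)\big)G(x,y)\,w(x)w(y)\,dx\,dy-\int(1-\varphi)\,x_2w .$$

Formally this is $E(w)-E(\varphi w)-\mu((1-\varphi)w)$. It is finite even when $E(w)$ is not, because $G\le2D/|x-y|$ on the support of $1-\varphi(x)\varphi(y)$.

**Proposition 3.** *Under $(*)$, we have $\mathcal H(T)\ge\mathcal H(0)-C\,(D\delta+M/D+M^2)$.*

*Proof.* **Step 1: the derivative.** Write $\mathcal H$ as an integral over labels, with $x=\Phi_t(a)$ and $y=\Phi_t(b)$. Distinct trajectories never meet, so the integrands are Lipschitz in $t$ for $a\ne b$. By (2.1), the time derivative of the kernel in the double integral is $O(|x-y|^{-1})$. By (2.2), this is integrable against $|w(x)w(y)|$, uniformly in $t$. The weight $(1-\varphi)x_2$ has a bounded time derivative. Fubini's theorem now shows that $\mathcal H$ is Lipschitz and can be differentiated under the integral signs.

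Let $\dot\varphi$ be the derivative of $\varphi$ along trajectories, and write $d\nu=w(x)w(y)\,dx\,dy$. Since $G$ is symmetric, $\dot{\mathcal H}=F+R$ for a.e. $t$, where

$$F=\int\dot\varphi\,(x_2-\psi_{\varphi w})\,w,$$

$$R=\iint\big(1-\varphi(x)\varphi(y)\big)\,v(x)\cdot\nabla_xG\,d\nu+\iint\big(1-\varphi(x)\big)\,\partial_{x_1}G\,d\nu .$$

In the last term we used $v_2=-\partial_1\psi_w$.

**Step 2: the flux $F$.** Since $\|\varphi w\|_1\le d\le\eta$, (2.2) gives $|\psi_{\varphi w}|\le x_2$ for small $\eta$. Thus

$$0\le x_2-\psi_{\varphi w}\le4D\qquad\text{wherever }\dot\varphi\ne0.$$

By Lemma 2(b), $\dot\varphi\ge0$ along the trajectories that carry $W$. So $W$ contributes a nonnegative amount to $F$. By the same lemma, $\varphi$ has total variation at most $2$ along every trajectory. Since $\|g\|_1\le\delta$, it follows that

$$\int_0^TF\,dt\ge-8D\delta. \tag{4.1}$$

**Step 3: $R$ is a commutator.** We use two cancellations.

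- For bounded symmetric $s$, we have $\iint s(x,y)\,\partial_{x_1}G\,d\nu=0$, because the kernel $\partial_{x_1}G$ is antisymmetric.
- For bounded $\beta$, we have $\iint \beta(x)\,u(x)\cdot\nabla_xG\,d\nu=0$, because $u\cdot\nabla\psi_w=0$.

In the first integral of $R$, they allow us to replace $v$ by $u$ and then to subtract $1-\varphi(x)^2$ from the weight. In the second integral, they allow us to subtract $1-\min(\varphi(x),\varphi(y))$ from the weight. This gives

$$R=\iint\varphi(x)\big(\varphi(x)-\varphi(y)\big)\,u(x)\cdot\nabla_xG\,d\nu-\iint\big(\varphi(x)-\varphi(y)\big)_+\,\partial_{x_1}G\,d\nu .$$

Both integrands vanish unless $N(x)>D$. Since $|u|\le C$,

$$|R|\le C\int_{N(x)>D}|w(x)|\int k(x,y)|w(y)|\,dy\,dx,\qquad k(x,y)=|\varphi(x)-\varphi(y)|\,|\nabla_xG(x,y)| .$$

**Step 4: the size of $R$.** We claim that, for $N(x)>D$,

$$k(x,y)\le \frac{C}{N(x)^2}\quad\text{if }y\in K,\qquad\quad k(x,y)\le\frac{CD}{N(x)^2}\quad\text{for all }y. \tag{4.2}$$

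If $N(y)\le N(x)/2$, then $|x-y|^2\ge N(x)^2/8$, so (2.1) gives $k\le8N(y)/N(x)^2$. This proves the first bound. It also proves the second when $N(x)\ge4D$, since then $k=0$ unless $N(y)\le2D$. When $N(x)\le4D$, the Lipschitz bound on $\varphi$ and (2.1) give $k\le\sqrt2/D\le CD/N(x)^2$. The claim follows.

By (4.2) and (3.4),

$$|R|\le C(1+DM)\int_{N>D}|w|\,N^{-2}.$$

We integrate in time along each trajectory, using Lemma 2(c) and then (3.4):

$$\int_0^T|R|\,dt\le C(1+DM)\,\frac{4M}D .$$

Together with (4.1), this proves the proposition. ∎

We now apply Proposition 3 to control the *core* $f(t)=W(t)\mathbf 1_K$.

**Proposition 4.** *If $\eta=\eta(A)$ is small enough, then $(*)$ implies*

$$H(f(T))\ge-C\delta^{1/2}\qquad\text{and}\qquad m^2\le\delta^{1/2}.$$

*Proof.* **Step 1: comparing $\mathcal H$ with $H(f)$.** Fix $t\in[0,T]$ and put

$$h=w-f=W\mathbf 1_{\Pi\setminus K}+g,\qquad I=\int_{\Pi\setminus K}(1-\varphi)\,x_2W\ge0 .$$

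Since $\varphi=0$ on $K$,

$$\mathcal H-H(f)+\int(1-\varphi)x_2h=\int h\psi_f+\frac12\iint\big(1-\varphi(x)\varphi(y)\big)G(x,y)h(x)h(y)\,dx\,dy.$$

We have $0\le1-\varphi(x)\varphi(y)\le(1-\varphi(x))+(1-\varphi(y))$ and $f+|h|\le W+|g|$. So the right side is bounded in absolute value by

$$\int\varphi|h|\,\psi_f+\int(1-\varphi)|h|\,\psi_{W+|g|}. \tag{4.3}$$

By (2.1), $\psi_f\le C/D$ on $\{N>D\}$. Thus the first term of (4.3) is at most $C/D$.

By (2.2) and (3.3), $\psi_{W+|g|}\le\psi_L+C\eta^{1/2}x_2$. This is at most $x_2$ outside $K$, and at most $Cx_2$ everywhere. Also $\int(1-\varphi)x_2|g|\le2D\delta$. Hence the second term of (4.3) is at most $I+CD\delta$, and $\int(1-\varphi)x_2h$ differs from $I$ by at most $2D\delta$. Altogether,

$$|\mathcal H-H(f)+I|\le I+C(D\delta+1/D). \tag{4.4}$$

Take $D=\delta^{-1/2}$, which is at least $6$ for small $\eta$. At time $T$, (4.4) gives

$$H(f(T))\ge\mathcal H(T)-C\delta^{1/2}.$$

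At time $0$, $W=f$ is a translate of $\omega_L$. So $I=H(f)=0$, and (4.4) gives $\mathcal H(0)\ge-C\delta^{1/2}$. Since $M=m+\delta\le C$, Proposition 3 yields

$$-H(f(T))\le C_0\,(\delta^{1/2}+m^2), \tag{4.5}$$

where $C_0$ depends only on $A$.

**Step 2: absorbing $m^2$.** All functions are now evaluated at time $T$. By (3.3), $\mu(f)\ge\pi-6\eta\ge2$. Lemma 1 and $\|f\|_2\le\|W\|_2=\kappa$ give

$$-H(f)\ge2\Big(1-\frac{\|f\|_2}\kappa\Big)\ge1-\frac{\|f\|_2^2}{\kappa^2}=\frac1{\kappa^2}\int_{\Pi\setminus K}W^2 .$$

Let $S=\{W>0\}\setminus B$. By the Cauchy–Schwarz inequality,

$$m^2\le|S|\int_{\Pi\setminus K}W^2\le\kappa^2|S|\,\big(-H(f)\big). \tag{4.6}$$

Since $|\{W>0\}|=|B|$, the set $S$ has the same area as $B\cap\{W=0\}$. By (3.3), the integral of $\omega_L$ over the latter set is at most $2\eta$. Therefore

$$|S|\le\big|\{x\in B:\omega_L(x)<\eta^{1/2}\}\big|+2\eta^{1/2}.$$

The right side tends to $0$ with $\eta$, because $\omega_L>0$ on $B$. Fix $\eta$ so small that this bound forces $C_0\kappa^2|S|\le\frac12$. Then (4.5) and (4.6) give $-H(f)\le2C_0\delta^{1/2}$ and $m^2\le\delta^{1/2}$. ∎

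## 5. Proof of Theorem B

The number $\eta<Z_L$ is now fixed.

**Claim.** *For every $\varepsilon_1>0$, if $\delta$ is small enough in terms of $A$ and $\varepsilon_1$, then $(*)$ implies $d(T)\le\varepsilon_1$.*

Suppose not. Then there are solutions with $\delta_n\to0$ and times $T_n$ such that $(*)$ holds and $d_n(T_n)>\varepsilon_1$. Let $f_n$ be the core of the $n$-th solution at time $T_n$. By Proposition 4,

$$\|w_n(T_n)-f_n\|_1\le m_n+\delta_n\to0,\qquad\liminf H(f_n)\ge0 .$$

Along a subsequence, $f_n$ converges weakly in $L^2(K)$ to a bounded function $f_\infty\ge0$. The functional $H$ is continuous under this convergence, because $G\in L^2(K\times K)$. Using also (3.1), we obtain

$$H(f_\infty)\ge0,\qquad\|f_\infty\|_2\le\kappa,\qquad\int f_\infty=\int\omega_L,\qquad\int f_\infty\sin x_1=0 .$$

By Lemma 1, the first three facts force $\|f_\infty\|_2=\kappa$ and $f_\infty=\lambda\,\omega_L((\cdot-qe_1)/r)$. The $L^2$ norm gives $\lambda r=1$ and the mass gives $\lambda r^2=1$, so $\lambda=r=1$. The fourth fact reads $Z_L\sin q=0$. Since $f_\infty$ is supported in $K$, we have $|q|\le2$, and so $q=0$.

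Thus $f_\infty=\omega_L$. As $\|f_n\|_2\le\kappa=\|f_\infty\|_2$, the convergence is strong in $L^2(K)$, and hence in $L^1$. Therefore $d_n(T_n)\to0$, a contradiction. The claim is proved.

**Proof of (1.1) for $t\ge0$.** Take $\varepsilon_1<\eta$, and take $\delta$ as in the claim and so small that $d(0)\le\eta$. The set of $T\ge0$ for which $(*)$ holds is an interval containing $0$. It is closed, because $|Z|\ge Z_L-\eta>0$ on it by (3.1). It is open in $[0,\infty)$, by the claim and the continuity of $Z$ and $d$.

So $(*)$ holds for every $T$, and $d\le\varepsilon_1$ on $[0,\infty)$. By (3.2), $|\dot p-1|\le C\varepsilon_1^{1/2}$. Also $|p(0)|\le C\delta$. Choosing $\varepsilon_1$ and then $\delta$ small gives (1.1).

**Proof of (1.2) for $t\ge0$.** Since $\omega_L=0$ for $x_2>1$,

$$x_2|w-\omega_L|\le(L+3)|w-\omega_L|+(x_2-L-3)_+|w| .$$

If $x=\Phi_t(a)$ and $x_1\ge-L$, then Lemma 2(a) gives

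$$x_2-L\le x_2+x_1\le\max(3,\sqrt2|a|+1).$$

Hence $(x_2-L-3)_+\le2|a|\,\mathbf 1_{\{|a|>1\}}$. Integrating over $\{|x_1|\le L\}$ and changing variables to $a$ in the last term gives (1.2).

**Negative times.** The function $\omega(-t,-x_1,x_2)$ is also a solution, and its initial datum satisfies the same hypotheses. Its Fourier mode is $\overline{Z(-t)}$, with argument $-p(-t)$. Applying the above to this solution shows that $Z$ never vanishes, that $p\in C^1(\mathbb R)$, and that (1.1) and (1.2) hold for $t\le0$. ∎

## Appendix. Proof of Lemma 1

Lemma 1 is known, and we include a proof for completeness. It uses the standard lifting to $\mathbb R^4$ ([12]; see also [2, §2.1]) and two classical inequalities, for which see for example [7]. Let $\Omega\subset\mathbb R^4$ be a bounded open set with the volume of a ball of radius $r$.

- *Faber–Krahn inequality.* For $U\in H^1_0(\Omega)$, we have $\|\nabla U\|_2\ge(c/r)\|U\|_2$. If equality holds and $U\ne0$, then $\Omega$ is a ball $B_r(Y_0)$ up to a null set, and $U$ is a multiple of its first eigenfunction $J_1(c|Y-Y_0|/r)/|Y-Y_0|$.
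- *Isocapacitary inequality.* If $\nabla V\in L^2(\mathbb R^4)$, $V$ vanishes at infinity, and $V=1$ on $\Omega$, then $\|\nabla V\|_2^2\ge4\pi^2r^2$.

By homogeneity we may assume $\|f\|_2=\kappa$. We must show that $H(f)\le0$ and identify the case of equality.

For $Y=(y_1,y')\in\mathbb R\times\mathbb R^3$, put $y=(y_1,|y'|)$ and

$$\zeta(Y)=f(y)/y_2,\qquad\Psi(Y)=\psi_f(y)/y_2 .$$

Let $X\in\mathbb R^4$ correspond to $x\in\Pi$ in the same way. The integral of the Newton kernel $(4\pi^2|X-Y|^2)^{-1}$ over the sphere $|y'|=y_2$ equals $y_2G(x,y)/x_2$. Hence $\Psi$ is the Newtonian potential of $\zeta$.

The function $\zeta$ has compact support and lies in $L^s(\mathbb R^4)$ for $1\le s<3$. So $\Psi$ is continuous and tends to $0$ at infinity. From now on, integrals and norms are over $\mathbb R^4$. Since $dY=4\pi y_2^2\,dy$ for functions of $y$,

$$\int|\nabla\Psi|^2=\int\zeta\Psi=8\pi E(f),\qquad\int\zeta=4\pi\mu(f),\qquad\|\zeta\|_2=2\pi c .$$

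With $U=(\Psi-1)_+$ and $V=\min(\Psi,1)$, the Cauchy–Schwarz inequality gives

$$4\pi H(f)=\int\zeta(\Psi-1)-\tfrac12\int|\nabla\Psi|^2\le2\pi c\,\|U\|_2-\tfrac12\|\nabla U\|_2^2-\tfrac12\|\nabla V\|_2^2 .$$

If $U=0$, the right side is negative. Otherwise, apply the two inequalities to $\Omega=\{\Psi>1\}$ to get

$$4\pi H(f)\le-\tfrac12\Big(\frac cr\|U\|_2-2\pi r\Big)^2\le0 .$$

If $H(f)=0$, then equality holds in both the Cauchy–Schwarz and the Faber–Krahn inequalities. So $\zeta$ is a positive multiple of the first eigenfunction of a ball. By rotational symmetry in $y'$, the centre of the ball is $(q,0)$ for some $q\in\mathbb R$. Hence $f(y)=y_2\zeta=\lambda\,\omega_L((y-qe_1)/r)$ for some $\lambda>0$. ∎
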